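\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\J}{\mathscr J}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Jl}{Jl}
\DeclareMathOperator{\Dl}{Dl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}

\title{Double Flag Varieties of Type AIII\\ and Sums of Three Unit Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

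\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Homma's classification of the double flag varieties with finitely many orbits for the symmetric pair $(GL_{x+y},\,GL_x\times GL_y)$, and of the accompanying description of the orbits. One inequality shows that the minimal cases with infinitely many orbits correspond to the ten solutions of $1/u+1/v+1/w=1$. We use neither Kac's theorem nor the classification of triple flag varieties.
\end{abstract}

\section{Introduction}

Let $(G,K)$ be a symmetric pair, and let $P\subset G$ and $P_K\subset K$ be parabolic subgroups. The group $K$ acts diagonally on the double flag variety $G/P\times K/P_K$, introduced by Nishiyama and Ochiai \cite{NO}. There are two basic questions about this action.
\begin{enumerate}
\item[(1)] For which $P$ and $P_K$ is the set of orbits finite?
\item[(2)] When it is finite, how can it be parametrized?
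\end{enumerate}

Magyar, Weyman and Zelevinsky \cite{MWZ} answered the analogous questions for triple flag varieties of $GL_n$ by means of quivers. He, Nishiyama, Ochiai and Oshima \cite{HNOO} answered (1) when $P$ or $P_K$ is a Borel subgroup. For $G=GL_{x+y}$ and $K=GL_x\times GL_y$, Homma \cite{Ho} answered both questions completely. That proof relies on Kac's theorem \cite{Kac} and on the classification in \cite{MWZ}. It then runs through five decision trees, estimating the Tits form in ten cases and finding an obstruction in eleven others. Fresse and Nishiyama derived from Homma's results a table of the pairs $(P,P_K)$ of finite type \cite{FN1}. Their recent extension to all Levi subgroups of $GL_n$ \cite{FN2} quotes this case and again uses Kac's theorem.

In this paper we prove Homma's theorems from textbook facts about quivers. We keep the framework of \cite{MWZ,Ho}: the joint flag category, the finiteness criterion in terms of the Tits form, and the construction of indecomposables from open orbits. The proof is shortened in three places.

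First, the decision trees are replaced by the inequality \eqref{eq:key}, which produces the obstructions without their being known in advance. The idea that a minimal vector with non-positive value is radical is classical for unit forms; see \cite[Theorem XIV.1.3]{SS}. Bobi\'nski \cite{Bo} applied it to dimension vectors of quivers. His ordering of dimension vectors is not the one needed here, and we subtract one-dimensional flag objects where he subtracts simple roots. Second, Kac's theorem is replaced by Ringel's argument on bricks \cite{Ri}, in the form given in \cite[\S2]{CB}. It applies because the joint flag category is closed under kernels and images. Third, the list of indecomposables, which is needed only for (2), is read off from identities that write the Tits form as $1$ plus a sum of triangular numbers. This last step still needs a short case distinction.

The ground field $\Bbbk$ is algebraically closed, of any characteristic.

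In Section 2 we treat joint flag varieties. Theorems \ref{thm:class}, \ref{thm:list} and \ref{thm:orbits} are Theorems 2.13, 2.15 and 2.16 of \cite{Ho}. In Section 3 we transfer them to double flag varieties.

\section{Joint Flag Varieties}

A composition is a sequence $\ba=(a_1,\dots,a_r)$ of non-negative integers, called its parts. Put $|\ba|=\sum a_i$ and $\|\ba\|^2=\sum a_i^2$. Exponents inside a composition denote repetition. If $\dim V=|\ba|$, then $\Fl_\ba(V)$ is the variety of flags $0=A_0\subset\dots\subset A_r=V$ with $\dim A_i/A_{i-1}=a_i$.

Fix $r,p,q\ge1$, and consider finite-dimensional quiver representations of the shape
\[
\xymatrix@R=8pt{
 & & & & B_p \ar[dl] & \cdots \ar[l] & B_1 \ar[l] \\
 A_1 \ar[r] & \cdots \ar[r] & A_{r-1} \ar[r] & V \\
 & & & & C_q \ar[ul] & \cdots \ar[l] & C_1 \ar[l]
}
\]

\begin{definition}
The \emph{joint flag category} $\J$ is the full subcategory of representations in which every arrow is injective and, with all spaces viewed inside $V$, we have $V=B_p\oplus C_q$. The \emph{dimension vector} of an object is the triple $\bd=(\ba;\bb;\bc)$ of the types of its flags in $V$, $B_p$ and $C_q$.
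\end{definition}

Dimension vectors form the monoid $\Lambda$ of triples of compositions, of lengths $r,p,q$, with $|\ba|=|\bb|+|\bc|$. We always write
\[
x=|\bb|,\qquad y=|\bc|,\qquad n=|\ba|=x+y .
\]
(In \cite{Ho} the same vector is written $(\ba,(\bb,y),(\bc,x))$.) A \emph{summand} of $\bd$ is a non-zero $\be\in\Lambda$ with $\be\le\bd$ entrywise. In that case $\bd-\be\in\Lambda$.

\begin{definition}
For $\dim V=n$, the \emph{joint flag variety} $\Jl_\bd(V)$ is the open subset of $\Fl_\ba(V)\times\Fl_{(\bb,y)}(V)\times\Fl_{(\bc,x)}(V)$ on which $V=B_p\oplus C_q$. We say that $\bd$ is of \emph{finite type} if $GL(V)$ has finitely many orbits on it. The \emph{Tits form} is
\begin{equation}\label{eq:Q}
Q(\bd)=n^2-\dim\Jl_\bd(V)=\tfrac12\bigl(\|\ba\|^2+\|\bb\|^2+\|\bc\|^2\bigr)-xy .
\end{equation}
We call $\bd$ \emph{$Q$-positive} if $Q(\be)\ge1$ for every summand $\be$ of $\bd$.
\end{definition}

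The second equality in \eqref{eq:Q} follows from $\dim\Fl_\ba(V)=(n^2-\|\ba\|^2)/2$. The variety $\Jl_\bd(V)$ is non-empty and irreducible. Its orbits are the isomorphism classes of objects of $\J$ with dimension vector $\bd$. The stabilizer of an object $M$ is the group of units of $\End M$, so the orbit of $M$ has dimension $n^2-\dim\End M$.

We use the following standard facts on representations of a quiver \cite[\S\S1--2]{CB}.
\begin{itemize}
\item[(R1)] The Krull--Schmidt theorem holds, and every endomorphism of an indecomposable is the sum of a scalar and a nilpotent endomorphism.
\item[(R2)] $\Ext^2$ vanishes. Hence a monomorphism $I\to L$ induces a surjection $\Ext^1(L,L)\to\Ext^1(I,L)$.
\item[(R3)] If $M$ has dimension $m_v$ at the vertex $v$, then
\[
\dim\End M-\dim\Ext^1(M,M)=\sum_v m_v^2-\sum_{v\to w}m_vm_w .
\]
\end{itemize}
For $M\in\J$, the right side of (R3) is $n^2-\sum_{v\to w}m_v(m_w-m_v)$. This equals $Q(\bd)$, since a flag variety is a tower of Grassmannians.

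\begin{lem}\label{lem:ker}
The kernel and image of a morphism $f\colon M\to M'$ in $\J$ belong to $\J$, and their dimension vectors add up to that of $M$. In particular, $\J$ is closed under direct summands.
\end{lem}

\begin{proof}
The kernel and image are subrepresentations of $M$ and $M'$, so their arrows are injective. The map $B_p\oplus C_q\to B_p'\oplus C_q'$ is block diagonal, so its kernel and image split in the required way. Dimensions add up at each vertex. Finally, a direct summand is the kernel of an idempotent.
\end{proof}

\begin{prop}\label{prop:brick}
Let $M\in\J$ be indecomposable, with $Q$-positive dimension vector $\bd$. Then $\End M=\Bbbk$, $\Ext^1(M,M)=0$ and $Q(\bd)=1$. Moreover, $M$ is the only indecomposable of dimension vector $\bd$, up to isomorphism.
\end{prop}

\begin{proof}
It suffices to prove $\End M=\Bbbk$. Indeed, (R3) then gives $1-\dim\Ext^1(M,M)=Q(\bd)\ge1$, so $\Ext^1(M,M)=0$ and $Q(\bd)=1$. The orbit of $M$ then has dimension $n^2-1=\dim\Jl_\bd(V)$, so it is open, and there is at most one open orbit.

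We follow Ringel's argument, using induction on $n$. If $\End M\ne\Bbbk$, then $M$ has a non-zero nilpotent endomorphism by (R1). Choose one, $f$, whose image $I$ has the least total dimension. Then $f^2=0$, so $I\subset N:=\ker f$. Decompose $N$ into indecomposables, and choose one of them, $L$, for which the projection $\pi\colon N\to L$ is non-zero on $I$. The composite
\[
M\xrightarrow{\ f\ }I\xrightarrow{\ \pi\ }L\subset M
\]
is non-zero and has square zero. By the choice of $f$, the map $\pi|_I$ is injective.

By Lemma \ref{lem:ker}, $L$ lies in $\J$ and its dimension vector is a summand of $\bd$ other than $\bd$. So $\Ext^1(L,L)=0$ by induction, and $\Ext^1(I,L)=0$ by (R2). Applying $\Hom(-,L)$ to $0\to N\to M\to I\to0$, we see that $\pi$ extends to $M$. Thus $L$ is a proper direct summand of $M$, a contradiction.
\end{proof}

\begin{prop}\label{prop:crit}
A dimension vector is of finite type if and only if it is $Q$-positive.
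\end{prop}

\begin{proof}
Let $\bd$ be $Q$-positive. An object of dimension vector $\bd$ is a direct sum of at most $n$ indecomposables of $\J$. By Proposition \ref{prop:brick}, each of these is determined by its dimension vector, which is a summand of $\bd$. So there are finitely many isomorphism classes.

Conversely, suppose that $Q(\be)\le0$ for a summand $\be$ of $\bd$. Scalars act trivially on $\Jl_\be$, so every orbit there has positive codimension by \eqref{eq:Q}. Hence there are infinitely many isomorphism classes of dimension vector $\be$. Adding a fixed object of dimension vector $\bd-\be$ keeps them distinct, by Krull--Schmidt.
\end{proof}

Thus $Q$ and the property of being of finite type are unchanged if we delete zero parts, reorder the parts of a composition, or exchange $\bb$ and $\bc$. We call two vectors \emph{equivalent} if they agree after such operations. In the rest of this section, whenever zero parts have been deleted, $r,p,q$ denote the numbers of remaining parts.

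\begin{definition}\label{def:critical}
A dimension vector is \emph{critical} if it is equivalent to one in the following table.
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
(r-1,p+1,q+1)&(\ba;\bb;\bc)&(r-1,p+1,q+1)&(\ba;\bb;\bc)\\[2pt] \hline
(3,3,3)&(1^4;1^2;1^2)&(2,3,6)&(3^3;2^2;1^5)\rule{0pt}{14pt}\\
(2,4,4)&(2^3;1^3;1^3)&(3,2,6)&(2^4;3;1^5)\\
(4,2,4)&(1^5;2;1^3)&(6,2,3)&(1^7;3;2^2)
\end{array}
\]
\end{definition}

Exchanging $\bb$ and $\bc$ gives four more vectors, and these ten are Homma's obstructions. They correspond to the ten permutations $(u,v,w)$ of $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, which are all the solutions of $1/u+1/v+1/w=1$ in positive integers. The vector attached to $(u,v,w)$ is
\begin{equation}\label{eq:crit}
\bigl((s/u)^{u+1};\ (s/v)^{v-1};\ (s/w)^{w-1}\bigr),\qquad s=\operatorname{lcm}(u,v,w).
\end{equation}

\begin{thm}\label{thm:class}
A dimension vector $\bd$ is of finite type if and only if it has no critical summand.
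\end{thm}

\begin{proof}
Critical vectors have $Q=0$, so the condition is necessary by Proposition \ref{prop:crit}.

Suppose that $\bd$ is not of finite type. Among its summands with $Q\le0$, choose $\bh=(\ba;\bb;\bc)$ with $n=|\ba|$ least, and delete its zero parts. Since $t^2\ge t$ for every integer $t$, we have $0\ge Q(\bh)\ge x+y-xy$. Hence $x,y\ge2$.

Let $\alpha,\beta,\gamma$ be the largest parts of $\ba,\bb,\bc$. Lowering one part $\alpha$ of $\ba$ and one part $\beta$ of $\bb$ by $1$ gives a smaller summand. Its Tits form is $Q(\bh)+1-(\alpha+\beta-y)$, and this is at least $1$ by minimality. The same applies to $\bc$, so
\[
\alpha+\beta-y\le Q(\bh),\qquad \alpha+\gamma-x\le Q(\bh).
\]
Therefore
\begin{equation}\label{eq:key}
2Q(\bh)\le \alpha n+\beta x+\gamma y-2xy
= x(\alpha+\beta-y)+y(\alpha+\gamma-x)\le nQ(\bh).
\end{equation}
As $n>2$ and $Q(\bh)\le0$, this forces $Q(\bh)=0$ and equality throughout. That is, $\bh=(\alpha^r;\beta^p;\gamma^q)$ and
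\begin{equation}\label{eq:rad}
\alpha+\beta=y,\qquad \alpha+\gamma=x .
\end{equation}
Put $\sigma=\alpha+\beta+\gamma$. From $r\alpha=x+y$, $p\beta=x$, $q\gamma=y$ and \eqref{eq:rad} we get
\[
(r-1)\alpha=(p+1)\beta=(q+1)\gamma=\sigma,\qquad\text{hence}\qquad
\frac1{r-1}+\frac1{p+1}+\frac1{q+1}=1 .
\]
So $\bh$ is a positive integer multiple of the vector \eqref{eq:crit} attached to $(r-1,p+1,q+1)$, and $\bd$ has a critical summand.
\end{proof}

This settles finiteness. To describe the orbits, we now list the vectors of finite type with $Q=1$.

For an integer $t$ put $T(t)=t(t-1)/2$. Then $T(t)\ge0$, with equality exactly when $t\in\{0,1\}$. Put $T(\ba)=\sum_iT(a_i)$ and $S_k=\sum_{i\le k}T(x-a_i)$. Using $T(t-t')=T(t)+T(t')-t'(t-1)$, we can rewrite \eqref{eq:Q} as
\begin{align}
Q(\bd)&=n-xy+T(\ba)+T(\bb)+T(\bc),\label{eq:T1}\\
Q(\bd)&=x-(r-2)T(x)+S_r+T(\bb)+T(\bc),\label{eq:T2}\\
Q(\bd)&=y-c_1c_2+T(\ba)+T(y-x)\qquad\text{if }\bb=(x),\ \bc=(c_1,c_2),\label{eq:T3}
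\end{align}
where $c_2=0$ is allowed in \eqref{eq:T3}.

\begin{lem}\label{lem:shapes}
Suppose that $\bd$ has no zero parts and has one of the following shapes. Then $\bd$ is of finite type, and $Q(\bd)-1$ is as shown.
\[
\begin{array}{r|l|l}
&\text{\rm shape}&Q(\bd)-1\\ \hline
\text{\rm(i)}&\bb=(1)&T(\ba)+T(\bc)\\
\text{\rm(ii)}&\ba=(a_1,a_2,1)&S_2+T(\bb)+T(\bc)\\
\text{\rm(iii)}&r=3,\ \bb=(x-1,1)&S_3+T(\bc)\\
\text{\rm(iv)}&\ba=(a_1,a_2,2),\ p=2&S_2+T(b_1-1)+T(b_2-1)+T(\bc)\\
\text{\rm(v)}&\ba=(a_1,a_2,a_3,1),\ p=1&S_3+T(\bc)\\
\text{\rm(vi)}&r=4,\ \bb=(2)&S_4+T(\bc)\\
\text{\rm(vii)}&p=1,\ \bc=(y-1,1)&T(\ba)+T(y-x)\\
\text{\rm(viii)}&\bb=(2),\ q=2&T(\ba)+T(c_1-1)+T(c_2-1)
\end{array}
\]
\end{lem}

\begin{proof}
Use $T(t-1)=T(t)-t+1$ and substitute in \eqref{eq:T1} for (i) and (viii), in \eqref{eq:T2} for (ii)--(vi), and in \eqref{eq:T3} for (vii). This gives the formulas.

It remains to exclude critical summands. All critical vectors have $x\ge2$, which settles (i). If $r=3$, the candidates are $(2^3;1^3;1^3)$, $(3^3;2^2;1^5)$ and $(3^3;1^5;2^2)$. They are excluded by $\ba$ in (ii) and by $\bb$ in (iii). In (iv), the first is excluded by $\bb$ and the others by $\ba$. If $p=1$, the candidates are $(1^5;2;1^3)$, $(2^4;3;1^5)$ and $(1^7;3;2^2)$. They are excluded by $\ba$ in (v) and by $\bc$ in (vii). In (vi) and (viii), $x=2$ leaves only the first, which is excluded by $r=4$ and by $q=2$ respectively.
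\end{proof}

\begin{thm}\label{thm:list}
A dimension vector is of finite type with $Q=1$ if and only if it is equivalent to one of the following. Here $x\ge2$ in {\rm(ii)}, {\rm(iii)}, {\rm(v)} and {\rm(vii)}, and $y=|\ba|-x$.
\[
\begin{array}{rll}
\text{\rm(i)}&(1^{y+1};\,1;\,1^y),&y\ge0;\\
\text{\rm(ii)}&(a_1,a_2,1;\,1^x;\,1^y),&a_i\in\{x-1,x\};\\
\text{\rm(iii)}&(a_1,a_2,a_3;\,x-1,1;\,1^y),&a_i\in\{x-1,x\};\\
\text{\rm(iv)}&(a_1,a_2,2;\,2^2;\,1^y),&a_i\in\{3,4\};\\
\text{\rm(v)}&(a_1,a_2,a_3,1;\,x;\,1^y),&a_i\in\{x-1,x\};\\
\text{\rm(vi)}&(2^4;\,2;\,1^6);\\
\text{\rm(vii)}&(1^{x+y};\,x;\,y-1,1),&y\in\{x,x+1\};\\
\text{\rm(viii)}&(1^6;\,2;\,2^2);\\
\text{\rm(ix)}&\multicolumn{2}{l}{(3^3;\,2^2;\,2,1^3),\quad(2^4;\,3;\,2,1^3),\quad(2,1^5;\,3;\,2^2).}
\end{array}
\]
\end{thm}

\begin{proof}
The vectors (i)--(viii) are of finite type with $Q=1$ by Lemma \ref{lem:shapes}. Those in (ix) have $Q=1$. They have no critical summand because $\frac1{r-1}+\frac1{p+1}+\frac1{q+1}>1$ for each of them.

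Conversely, let $\bd$ be of finite type with $Q(\bd)=1$. Delete its zero parts and assume $p\le q$. If $\min(x,y)\le1$, then \eqref{eq:T1} shows that $\bd$ is equivalent to (i). So let $x,y\ge2$.

If some reordering of $\bd$ has a shape in Lemma \ref{lem:shapes}, take the first such shape. Every argument of $T$ in the corresponding formula must be $0$ or $1$, which gives the item of the list with the same number. (In (iv), (vi) and (viii), failure of the preceding shape gives $b_j\ge2$, $a_i\ge2$ and $c_k\ge2$ respectively.)

Assume now that no reordering of $\bd$ has one of these shapes. If $r\le2$ or $(r,p)=(3,1)$, then $Q(\bd)\ge x$ by \eqref{eq:T2}. If $p=q=1$, then $Q(\bd)\ge y$ by \eqref{eq:T3}. So none of these occurs. Also $r\ge4$ forces $p=1$, since $(1^4;1^2;1^2)$ is not a summand. Three cases remain.
\begin{itemize}
\item $r=3$, $p\ge2$. Failure of (ii) gives $\ba\ge(2^3)$. Since $(2^3;1^3;1^3)$ is not a summand, $p=2$. Failure of (iii) and (iv) gives $\bb\ge(2^2)$ and $\ba\ge(3^3)$. Put $\bh=(3^3;2^2;1^5)$.
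\item $r=4$, $p=1$. Failure of (v) and (vi) gives $\ba\ge(2^4)$ and $x\ge3$. Put $\bh=(2^4;3;1^5)$.
\item $r\ge5$, $p=1$. Since $(1^5;2;1^3)$ is not a summand, $q=2$. Failure of (vii) and (viii) gives $\bc\ge(2^2)$ and $x\ge3$. Put $\bh=(1^7;3;2^2)$.
\end{itemize}

In each case, two compositions of $\bd$ have the same lengths as their counterparts in $\bh$ and are entrywise at least as large. The remaining composition of $\bh$ has the form $(1^m)$. Since $\bh$ is not a summand, the remaining composition of $\bd$ has $m-t$ parts for some $t\ge1$. Pad it with $t$ zeros and put $\bg=\bd-\bh$. The only negative entries of $\bg$ are $t$ entries $-1$, all in the remaining sequence.

Let $x'+y'$, $x'$, $y'$ be the sums of the three sequences of $\bg$, and define $Q(\bg)$ by the last expression in \eqref{eq:Q}. The vector $\bh$ has $Q(\bh)=0$ and satisfies \eqref{eq:rad}, which makes the cross term in $Q(\bh+\bg)$ vanish. So $Q(\bg)=Q(\bd)=1$.

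The remaining sequence of $\bg$ has non-negative sum. In the third case this sum is $x'+y'$ with $x',y'\ge0$. In the first two cases it is $y'$, and $y'<0$ would give $x'>0$ and hence $Q(\bg)>-x'y'\ge1$. We can therefore raise each $-1$ to $0$ and remove a total of $t$ units from the positive entries of the same sequence. This gives $\be\in\Lambda$ with $\be\le\bd$. It leaves $x'$ and $y'$ unchanged, and each of the $2t$ steps lowers the sum of squares by at least $1$. Hence $Q(\be)\le1-t$.

As $\bd$ is $Q$-positive, $\be=0$, and then $t=1$. So $\bd$ is obtained from $\bh$ by replacing $(1^m)$ with $(2,1^{m-2})$, up to order. This is (ix).
\end{proof}

Let $\Pi\subset\Lambda$ be the set of vectors described in Theorem \ref{thm:list}.

\begin{thm}\label{thm:orbits}
For each $\be\in\Pi$ there is a unique indecomposable $I_\be\in\J$ of dimension vector $\be$, up to isomorphism. If $\bd$ is of finite type, then $(m_\be)\mapsto\bigoplus_\be I_\be^{\oplus m_\be}$ is a bijection from the families of non-negative integers $(m_\be)_{\be\in\Pi}$ with $\sum m_\be\be=\bd$ onto the $GL(V)$-orbits in $\Jl_\bd(V)$.
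\end{thm}

\begin{proof}
For $\be\in\Pi$, the variety $\Jl_\be$ has finitely many orbits, so one of them is open. An object $I_\be$ in this orbit has $\dim\End I_\be=Q(\be)=1$, so it is indecomposable. It is unique by Propositions \ref{prop:brick} and \ref{prop:crit}. By the same propositions and Theorem \ref{thm:list}, every indecomposable direct summand of an object of dimension vector $\bd$ has its dimension vector in $\Pi$. The bijection now follows from Krull--Schmidt.
\end{proof}

\section{Double Flag Varieties}

Let $V=V'\oplus V''$ with $\dim V'=x$ and $\dim V''=y$, and put $G=GL(V)$ and $K=GL(V')\times GL(V'')$. Every double flag variety for $(G,K)$ has the form
\[
\Dl_\bd=\Fl_\ba(V)\times\Fl_\bb(V')\times\Fl_\bc(V''),\qquad \bd=(\ba;\bb;\bc),
\]
where $\ba$ lists the block sizes of $P$, and $\bb$ and $\bc$ list those of the two factors of $P_K$.

\begin{prop}\label{prop:fibre}
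The inclusion $\Dl_\bd\subset\Jl_\bd(V)$ induces a bijection from the $K$-orbits in $\Dl_\bd$ to the $G$-orbits in $\Jl_\bd(V)$.
\end{prop}

\begin{proof}
The group $G$ acts transitively on pairs of complementary subspaces of dimensions $x$ and $y$, and $K$ is the stabilizer of $(V',V'')$. The map $(A,B,C)\mapsto(B_p,C_q)$ on $\Jl_\bd(V)$ is $G$-equivariant, and its fibre over $(V',V'')$ is $\Dl_\bd$.
\end{proof}

Combining this with Theorems \ref{thm:class} and \ref{thm:orbits} and formula \eqref{eq:crit}, we obtain the answers to the two questions of the introduction.

\begin{thm}
The group $K$ has infinitely many orbits on $\Dl_\bd$ if and only if there is a permutation $(u,v,w)$ of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$ such that, with $s=\operatorname{lcm}(u,v,w)$, all of the following hold:
\begin{itemize}
\item $\ba$ has at least $u+1$ parts of size at least $s/u$;
\item $\bb$ has at least $v-1$ parts of size at least $s/v$;
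\item $\bc$ has at least $w-1$ parts of size at least $s/w$.
\end{itemize}
\end{thm}

\begin{thm}
If $K$ has finitely many orbits on $\Dl_\bd$, then they are in natural bijection with the families of non-negative integers $(m_\be)_{\be\in\Pi}$ such that $\sum m_\be\be=\bd$. The family $(m_\be)$ corresponds to the points of $\Dl_\bd$ that are isomorphic in $\J$ to $\bigoplus_\be I_\be^{\oplus m_\be}$.
\end{thm}

\end{document}
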